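\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\b}{\mathfrak{b}}
\renewcommand{\k}{\mathfrak{k}}
\renewcommand{\l}{\mathfrak{l}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Bg}{\mathfrak{B}}
\newcommand{\Cg}{\mathfrak{C}}
\newcommand{\Dg}{\mathfrak{D}}
\newcommand{\Rm}{\mathrm{R}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\zt}{\zeta}
\newcommand{\eps}{\epsilon}
\newcommand{\chain}{{\bullet}{-}{\square}{-}{\bullet}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
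\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Graded Satake diagrams and a short proof\\ of their non-triviality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Algethami, Mudrov and Stukopin, every graded Satake diagram of a general linear or ortho-symplectic Lie superalgebra, with an arbitrary Borel subalgebra, defines proper spherical subalgebras. We give a short proof that starts from the definition of these diagrams and does not use their classification. Apart from two small cases, the selection rules make a certain sign $t$ constant along the diagram. The subalgebra then commutes with $T+(1-t)P$, where $T$ is a monomial matrix and $P$ is a coordinate projector.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the main theorem of the paper \cite{AMS2} by Algethami, Mudrov and Stukopin. Symmetric pairs of semisimple Lie algebras are encoded in Satake diagrams \cite{Ar}, and Letzter quantized them in terms of generators read off the diagram \cite{Let}. Analogous generators in a general linear or ortho-symplectic Lie superalgebra $\g$ were introduced in \cite{AMS1} for a special Borel subalgebra and in \cite{AMS2} for an arbitrary one. They always generate a spherical subalgebra $\k$, but $\k$ may contain all root vectors of $\g$. Four selection rules discard diagrams for which this happens, and the remaining ones are called graded Satake diagrams. The main theorem of \cite{AMS2} says that no further rule is needed. With suitably normalized root vectors, a graded Satake diagram gives a proper subalgebra $\k$ for all non-zero mixture parameters that are invariant under the permutation $\tau$ of the diagram.

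The proof in \cite{AMS2} first lists the diagrams and then constructs matrix invariants of $\k$ family by family. It uses induction along the diagram, classical limits of quantum K-matrices from \cite{AMS1}, a case study of the possible tails, and a gluing procedure. The sequel \cite{MS} on affine superalgebras recasts the finite list as an inductive algorithm. In the related works of Regelskis and Vlaar \cite{RV} on Lie algebras, and of Shen and Wang \cite{SW} on quantum supergroups with a restricted class of diagrams, the size of the subalgebra is controlled through the Serre relations.

The proof given here has three steps. The diagram defines an isometry $\theta$ from the given root basis onto another one, which determines $\theta$ on the weights of the natural module. The selection rules then allow us to lift $\theta$ to a monomial matrix $T$ whose square is a single sign $t$ on all weight vectors that it moves. Finally, the mixed generators of $\k$ have the form $x=e+TeT^{-1}$, so that
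$$
[x,T]=(e-T^2eT^{-2})\,T .
$$
The right-hand side vanishes except at one place of the diagram, where it is cancelled by adding to $T$ twice a projector. No regularity assumption on the black nodes is made. As a by-product, we find that $\k$ is the full centralizer of the resulting matrix, up to Cartan elements in the general linear case.

Two ingredients of this argument are not new. Lifting $\theta$ to an automorphism and examining its square is a classical device, see \cite{Ar,Ko}. Non-involutive lifts are used in \cite{RV} and, for superalgebras, in \cite{SW}. Invariants of the form ``monomial plus diagonal'' are those found in \cite{AMS1,AMS2}. Our contribution is to derive and verify them uniformly.

Section \ref{Sec_pairs} recalls the definitions from \cite{AMS2}; none of the results of that paper is used. Section \ref{Sec_blocks} determines $\theta$ and the sign $t$. The invariant is constructed in Section \ref{Sec_nontriv}, which leads to the main statement, Theorem \ref{main}.

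\section{Super-symmetric pairs}
\label{Sec_pairs}

\subsection{Matrix Lie superalgebras}

Let $V=\C^N$ be a graded vector space with a homogeneous basis $v_1,\ldots,v_N$. Write $\bar i$ for the parity of $v_i$, and put $i'=N+1-i$. The algebra $\g$ is either $\gl(V)$ or the algebra $\osp(V)$ of a non-degenerate even form that pairs $v_i$ only with $v_{i'}$ and satisfies
\begin{equation}
\label{form}
\langle u,v\rangle=\eps(-1)^{\deg u\deg v}\langle v,u\rangle
\end{equation}
with a fixed $\eps=\pm1$. For general linear $\g$ we put $\eps=1$. The diagonal and the upper triangular matrices in $\g$ form the Cartan subalgebra $\h$ and the Borel subalgebra $\b$. The sequence of parities is arbitrary, subject to the above conditions, so all polarizations are covered.

Let $\zt_i$ be the weight of $v_i$. For general linear $\g$, put $n=N-1$. The weights $\zt_1,\ldots,\zt_N$ form a basis of $\h^*$, and the simple roots are $\al_i=\zt_i-\zt_{i+1}$, $i\leqslant n$. For ortho-symplectic $\g$, put $n=[N/2]$. Then $\zt_{i'}=-\zt_i$, the weights $\zt_1,\ldots,\zt_n$ form a basis of $\h^*$, and the simple roots are
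$$
\al_i=\zt_i-\zt_{i+1}\quad (i<n),\qquad \al_n=\zt_n,\quad 2\zt_n,\quad\mbox{or}\quad \zt_{n-1}+\zt_n .
$$
These three options are the shapes $\Bg,\Cg,\Dg$. The \emph{tail} is $\{\al_n\}$ in shapes $\Bg,\Cg$ and $\{\al_{n-1},\al_n\}$ in shape $\Dg$.

On the indicated basis of $\h^*$, the inner product is $(\zt_i,\zt_j)=(-1)^{\bar i}\delta_{ij}$. Define $h_\la\in\h$ by $\mu(h_\la)=(\mu,\la)$. The set $\Pi$ of simple roots is the set of nodes of the Dynkin diagram, and two nodes are linked if they are not orthogonal. The diagram is connected unless $\g=\so(4)$.

We use the following textbook facts, valid for every polarization \cite{Mus}. The root spaces $\g_\al$ are one-dimensional, $[\g_\al,\g_{-\al}]=\C h_\al$, and the sum of the positive root spaces is generated by the simple ones. In particular, a positive root is simple if it is not a sum of two positive roots. We also use triality: the diagram automorphisms of $\so(8)$ permute its three irreducible $8$-dimensional modules transitively.

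\subsection{Spherical data}

Fix a proper subset $\Pi_\l\subset\Pi$. Its elements are called black, and the other simple roots are called white. Let $\l$ be the subalgebra generated by $\g_{\pm\gm}$, $\gm\in\Pi_\l$, and let $\Rm^+_\l$ be the set of positive roots in $\Z\Pi_\l$. For white $\al$, the $\l$-module $V^+_\al$ generated by $\g_\al$ is the sum of the root spaces with roots in $\al+\Z\Pi_\l$.

Let $\tau$ be a permutation of the white roots, and let $\tilde\al$ be the highest weight of $V^+_{\tau(\al)}$. Thus $\tilde\al$ is a root in $\tau(\al)+\Z\Pi_\l$, and $\tilde\al+\gm$ is not a root for any $\gm\in\Rm_\l^+$.

\begin{definition}[\cite{AMS2}]
We call $(\g,\l,\tau)$ a super-symmetric triple if, for all white $\al,\bt$ and black $\gm$, the roots $\al$ and $\tilde\al$ have equal parities and
\begin{equation}
\label{triple}
(\al+\tilde\al,\gm)=0,\qquad (\al+\tilde\al,\bt-\tilde\bt)=0 .
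\end{equation}
\end{definition}

Fix such a triple. A \emph{normalization} is a choice of non-zero vectors $e_\al\in\g_\al$ and $f_{\tilde\al}\in\g_{-\tilde\al}$ for all white $\al$. Given a vector $\vec c=(c_\al)$ of non-zero complex numbers, the mixture parameters, let $\k=\k(\vec c)$ be the subalgebra generated by $\l$ and the elements
$$
x_\al=e_\al+c_\al f_{\tilde\al},\qquad y_\al=h_\al-h_{\tilde\al},\qquad \al \mbox{ white}.
$$
As in the main theorem of \cite{AMS2}, the generators $x_\al$ carry no Cartan terms. The subalgebra $\k$ is \emph{spherical} if $\g=\k+\b$, and \emph{non-trivial} if $\k\neq\g$.

\subsection{Selection rules}

For a white node $\bt=\tau(\bt)$, let $D(\bt)$ consist of $\bt$ and the connected components of $\Pi_\l$ linked to it. The symbol $\chain$ stands for a simply linked chain $\al,\bt,\gm$ in which $\al,\gm$ are black and even, while $\bt$ is white and odd.

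\begin{definition}[\cite{AMS2}]
A super-symmetric triple is a graded Satake diagram if no white node $\bt=\tau(\bt)$ has any of the following properties.
\begin{itemize}
\item[\rm(S1)] $D(\bt)$ consists of $\bt$ and one black node $\al$ simply linked to it, and $\bt$ is even or $\al$ is odd.
\item[\rm(S2)] $D(\bt)=\{\bt\}$, and $\bt$ is odd, isotropic, and linked to another node.
\item[\rm(S3)] $D(\bt)=\{\al,\bt,\gm\}$ is $\chain$, and $\gm$ is linked to a white node $\si=\tau(\si)$ with $\al\notin D(\si)$.
\item[\rm(S4)] The shape is $\Dg$ and $D(\bt)=\{\al,\bt,\gm\}$ is $\chain$. Moreover, either $\gm=\al_{n-2}$ and the tail is white and flipped by $\tau$, or $\gm$ is a tail node and the other tail node is white.
\end{itemize}
\end{definition}

Two Satake diagrams will be called \emph{exceptional}: the single white odd node of $\gl(1|1)$, and the diagram $\chain$ of $\gl(2|2)$.

\section{Block form of Satake diagrams}
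\label{Sec_blocks}

Define a linear operator $\theta$ on $\C\Pi$ by
$$
\theta(\gm)=\gm\quad(\gm\mbox{ black}),\qquad \theta(\al)=-\tilde\al\quad(\al\mbox{ white}).
$$
Conditions (\ref{triple}) say that $(\la-\theta\la,\mu+\theta\mu)=0$ for all $\la,\mu\in\C\Pi$. The parts of this expression symmetric and skew-symmetric in $\la,\mu$ vanish separately. Hence $\theta$ preserves the inner product and is self-adjoint.

\subsection{The reversed polarization}

Choose a real matrix $d\in\h$ on which the black roots take the value $0$ and the white roots take the value $1$. We call $\la(d)$ the \emph{level} of $\la$. The operator $\theta$ changes the sign of the level.

In shape $\Dg$ we assume that $\al_n$ is black only if $\al_{n-1}$ is black, exchanging $v_n$ and $v_{n'}$ if necessary. Then $\zt_1(d)\geqslant\ldots\geqslant\zt_N(d)$ in all cases. So $\{1,\ldots,N\}$ splits into maximal intervals of constant level, which we call \emph{blocks}.

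Reorder the basis of $V$ by listing the blocks backwards, keeping the order inside each block. The weights $\eta_1,\ldots,\eta_N$ of the reordered basis are
\begin{equation}
\label{eta}
\eta_{i'}=\zt_{a+b-i}\qquad\mbox{for $i$ in the block $[a,b]$}.
\end{equation}
For ortho-symplectic $\g$ they again satisfy $\eta_{i'}=-\eta_i$. We thus obtain a new polarization of $\g$. Its positive roots are the elements of $\Rm_\l^+$ and the roots of negative level. Let $\Pi'$ be its set of simple roots.

\begin{lemma}
\label{bases}
The operator $\theta$ maps $\Pi$ onto $\Pi'$.
\end{lemma}
\begin{proof}
All new positive roots have non-positive integer levels. So a decomposition of a black root into two of them would take place in $\Rm_\l^+$, which is impossible. A decomposition of $-\tilde\al$, which has level $-1$, would involve some $\gm\in\Rm_\l^+$, and then $\tilde\al+\gm$ would be a root. Hence $\theta(\Pi)\subset\Pi'$. The roots $\tilde\al$ are distinct modulo $\Z\Pi_\l$, so $\theta(\Pi)$ has $n=|\Pi'|$ elements.
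\end{proof}

\begin{corollary}
\label{spherical}
The subalgebra $\k$ is spherical.
\end{corollary}
\begin{proof}
Root vectors of non-negative level lie in $\l+\b$. By Lemma \ref{bases}, a root vector of negative level is a multiple of an iterated bracket of black root vectors and vectors $f_{\tilde\al}$. Replacing each $f_{\tilde\al}$ with $c_\al^{-1}x_\al$ gives an element of $\k$ that differs from it by terms of higher level. Descending induction on the level completes the proof.
\end{proof}

\subsection{The operator $\theta$ on basic weights}

For $\g=\so(8)$ we allow the triple to be replaced with its image under a diagram automorphism. This does not affect non-triviality. Nor does it affect the selection rules, since only (S1) can apply in the absence of odd nodes.

\begin{propn}
\label{normal}
The operator $\theta$ extends to an involutive isometry of $\h^*$ of the following form. For some $m\geqslant1$, it fixes the weights $\zt_i$ with $m<i<m'$, which we call central, and one of two cases takes place.
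\begin{itemize}
\item[\rm(I)] The algebra $\g$ is general linear, $2m\leqslant N$, and $\theta$ exchanges $\zt_i$ with $\zt_{i'}$ for $i\leqslant m$.
\item[\rm(II)] Either $\g$ is general linear and $m=N$, or $\g$ is ortho-symplectic and $m\leqslant n$. The interval $[1,m]$ is partitioned into blocks of two kinds:
$$
\{i\}\ \mbox{ with }\ \theta\zt_i=-\zt_i,\qquad\quad
\{i,i+1\}\ \mbox{ with }\ \theta\zt_i=-\zt_{i+1},\ \ \bar i=\overline{i+1}.
$$
\end{itemize}
The black roots are the simple roots in the span of the central weights and, in case {\rm(II)}, the roots $\al_i$ of the blocks $\{i,i+1\}$.
\end{propn}
\begin{proof}
We first show that either (I) holds or
\begin{equation}
\label{reflect}
\theta\zt_i=-\zt_{a+b-i}\qquad\mbox{for every block $[a,b]$ and every $i\in[a,b]$}.
\end{equation}

\emph{General linear $\g$.} Both $\Pi$ and $\Pi'$ are chains, so $\theta$ either keeps or reverses the order of the nodes. Accordingly, it extends to $\h^*$ by $\theta\zt_i=\eta_i$ or by $\theta\zt_i=-\eta_{i'}$. For $N=2$ we take the second option, which is $\theta=-1$. For $N>2$, the extension preserves $(\zt_2,\zt_2)=-(\al_1,\al_2)$ and the parities of the simple roots. Hence it preserves the parities of all $\zt_i$ and is an isometry.

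By (\ref{eta}), the second option is (\ref{reflect}). Under the first option, a black root $\al_i=\theta\al_i$ forces $\eta_i=\zt_i$. Its block is then not moved by the reordering, so it has the form $[a,a']$. All other blocks are singletons, and we get (I).

\emph{Ortho-symplectic $\g$.} We claim that $\theta$ takes the tail of $\Pi$ to the tail of $\Pi'$. The tail root has square $\pm1$ in shape $\Bg$ and $\pm4$ in shape $\Cg$, while all other simple roots in any shape have square $0$ or $\pm2$. So $\Pi$ and $\Pi'$ have the same shape, and the claim holds for $\Bg$ and $\Cg$.

In shape $\Dg$, the difference of the tail roots is $\pm2\zt_n$. The difference of any other two simple roots has the form $\pm\zt_i\pm2\zt_j\pm\zt_k$ or $\pm\zt_i\pm\zt_j\pm\zt_k\pm\zt_l$, with distinct indices. If such a difference has even inner products with all simple roots, then its $n$ coordinates are congruent modulo $2$. This leaves only the last form with $n=4$, whose square is $\pm4$ only for $\g=\so(8)$. Thus, for $\g\neq\so(8)$, the tail is the only pair of nodes whose difference has square $\pm4$ and even inner products with all nodes. The same applies to $\Pi'$, and the claim follows.

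For $\so(8)$, the self-adjoint isometry $\theta$ is an involution, and it preserves the root system by Lemma \ref{bases}. It therefore preserves the set of weights of at least one of the three irreducible $8$-dimensional modules. By triality we may assume that this module is $V$. Then $\theta(2\zt_4)=\pm2\zt_j$ for some $j$, which again gives the claim.

The remaining nodes are determined by their distance from the tail. Therefore $\theta\zt_i=\eta_i=-\eta_{i'}$ for all $i\leqslant n$, which gives (\ref{reflect}), except that in shape $\Dg$ we may have $\theta\zt_n=-\eta_n$. Suppose so. Both $\theta\zt_n$ and $\eta_n$ have level $-\zt_n(d)$, whence $\zt_n(d)=0$, $\eta_n=\zt_n$, and $\theta\zt_n=-\zt_n$. The tail roots then have equal levels, and they are white because $\theta$ does not fix their difference. So $\{n,n'\}$ is a block. We split it into two blocks $\{n\}$ and $\{n'\}$, after which (\ref{reflect}) holds.

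\emph{Derivation of {\rm(II)} from {\rm(\ref{reflect})}.} For ortho-symplectic $\g$, formula (\ref{reflect}) fixes the weights of the block of the form $[a,a']$, if there is one. Let $[1,m]$ be the union of the blocks contained in $[1,n]$. For general linear $\g$, put $m=N$. If $[a,b]\subset[1,m]$ is a block with $b>a$, then $\al_a$ is black, so $\al_a=\theta\al_a=\al_{b-1}$ and $b=a+1$. The parities $\bar a$ and $\bar b$ agree because $\theta$ is an isometry.

Finally, a simple root is black if and only if it has level zero, that is, if it is a difference of two weights of one block. This gives the last assertion.
\end{proof}

\subsection{The sign of a Satake diagram}

In case (II), define the \emph{sign} of a block in $[1,m]$ to be $\eps(-1)^{\bar i}$ for $\{i\}$ and $-\eps(-1)^{\bar i}$ for $\{i,i+1\}$. The next lemma is the only place where the selection rules are used.

\begin{lemma}
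\label{sign}
For a non-exceptional Satake diagram in case {\rm(II)}, all blocks in $[1,m]$ have the same sign $t$.
\end{lemma}
\begin{proof}
Modulo $\C\Pi_\l$ we have $\theta\al\equiv-\tau(\al)$ for white $\al$, and $\theta\zt_i\equiv-\zt_i$ for $i\leqslant m$. The central weights lie in $\C\Pi_\l$, unless the shape is $\Dg$ and $m=n-1$. Hence $\tau$ fixes all white nodes, except that in this last situation it flips the tail, which is white.

Suppose that two adjacent blocks in $[1,m]$, ending at $i$ and $j>i$, have different signs. The root $\bt=\zt_i-\zt_{i+1}$ is white and fixed by $\tau$. By Proposition \ref{normal}, $D(\bt)$ consists of $\bt$ and the black roots of these two blocks.

If the blocks have different sizes, then they have equal parities. So $\bt$ is even, and (S1) holds.

If both have size one, then $\bt$ is odd and isotropic. So (S2) holds, unless $\bt$ is the only node and the diagram is exceptional.

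If both have size two, then $\bt$ is odd and $D(\bt)$ is $\chain$, with $\al=\al_{j-3}$ and $\gm=\al_{j-1}$. For ortho-symplectic $\g$ the node $\si=\al_j$ exists, since $j\leqslant n$. For general linear $\g$ the diagram has a node outside $D(\bt)$, as it is not exceptional. Reading the chain backwards if necessary, we may again assume that $\si=\al_j$ exists. This node is white, because $\gm$ is the only black root involving $\zt_j$. If $\tau(\si)\neq\si$, or if the shape is $\Dg$ and $j=n$, then (S4) holds. Otherwise $\si=\tau(\si)$ is linked to $\gm$ and not to the black component $\{\al\}$, so (S3) holds.

Each case contradicts the definition of a Satake diagram.
\end{proof}

In case (I) we put $t=1$; all blocks in $[1,m]$ are then singletons.

\section{Non-triviality of super-symmetric pairs}
\label{Sec_nontriv}

In the first two subsections we fix a non-exceptional Satake diagram.

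\subsection{A monomial lift of $\theta$}

Put $W=V$, unless $\g$ is general linear and we are in case (II). In that case put $W=V\oplus V^*$ with its canonical form satisfying (\ref{form}), and identify $\g$ with the subalgebra of $\osp(W)$ that preserves both summands.

For $i\leqslant m$ define $u_i\in W$ as follows. In case (I), $u_i=v_{i'}$. In case (II), $u_i$ is the vector of weight $-\zt_i$ with $\langle v_i,u_i\rangle=1$, so that $\langle u_i,v_i\rangle=\eps(-1)^{\bar i}$. Then $W=W_+\oplus W_0\oplus W_-$, where
$$
W_+=\Span\{v_i\}_{i\leqslant m},\qquad W_0=\Span\{v_i\}_{m<i<m'},\qquad W_-=\Span\{u_i\}_{i\leqslant m}.
$$
Define an even operator $T\in\End(W)$ as the identity on $W_0$ and by
$$
\begin{array}{ll}
v_i\mapsto u_i,\quad u_i\mapsto tv_i & \mbox{for a block }\{i\},\\[3pt]
v_i\mapsto u_{i+1},\quad u_{i+1}\mapsto tv_i,\quad v_{i+1}\mapsto-u_i,\quad u_i\mapsto-tv_{i+1}\quad & \mbox{for a block }\{i,i+1\}.
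\end{array}
$$
It exchanges $W_+$ with $W_-$, and $T^2=t$ on $W_+\oplus W_-$.

\begin{lemma}
\label{lift}
The operator $T$ commutes with $\l$. Moreover, $Th_\la T^{-1}=h_{\theta\la}$ for all $\la\in\h^*$, and $T\g_\al T^{-1}=\g_{\theta\al}$ for all roots $\al$.
\end{lemma}
\begin{proof}
In case (II), $\langle Tv_i,Tu_i\rangle$ equals $t$ times the sign of the block containing $i$. This is $1$ by Lemma \ref{sign}, so $T$ preserves the form. When $W=V\oplus V^*$, it also exchanges the two summands. Hence $T\g T^{-1}=\g$, which is obvious in case (I). The two formulas follow, because $T$ takes vectors of weight $\mu$ to vectors of weight $\theta\mu$, and $\theta$ is an isometry.

If a black root $\gm$ is in the span of the central weights, then $\g_{\pm\gm}$ preserve $W_0$ and annihilate $W_\pm$, so they commute with $T$. The subalgebra $\mathfrak{sl}(2)$ of a block $\{i,i+1\}$ acts only on $\C^2=\Span\{v_i,v_{i+1}\}$ and on its dual $\Span\{u_i,u_{i+1}\}$. On the first space, $T$ is the standard module isomorphism $\C^2\to(\C^2)^*$. On the second, it is $t$ times the inverse isomorphism.
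\end{proof}

We now fix the normalization. For each white $\al$, choose any non-zero $e_\al\in\g_\al$ and set
\begin{equation}
\label{norm}
f_{\tilde\al}=Te_\al T^{-1}\in\g_{-\tilde\al}.
\end{equation}
At a node fixed by $\tau$, any other normalization merely rescales $c_\al$. Let $\k_1$ denote the subalgebra $\k(\vec c)$ with all $c_\al=1$.

\subsection{The matrix invariant}

If $W_0\neq0$, let $P$ be the projector onto $W_+$ along $W_0\oplus W_-$. If $W_0=0$, put $P=0$.

\begin{propn}
\label{invariant}
The even matrix
$$
K=T+(1-t)P
$$
commutes with $\k_1$. It does not commute with $h_\al$ for any white $\al$.
\end{propn}
\begin{proof}
The operator $P$ commutes with $\h$ and $\l$. By Lemma \ref{lift}, $K$ commutes with $\l$, and
\begin{equation}
\label{cartan}
[h_\la,K]=h_{\la-\theta\la}T .
\end{equation}
This vanishes for $y_\al=h_{\al+\theta\al}$. It does not vanish for $h_\al$, since $\al+\tilde\al\neq0$.

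It remains to consider $x=x_\al=e+f$, where $e=e_\al$ and $f=TeT^{-1}$. We have
\begin{equation}
\label{xT}
[x,T]=(e-T^2eT^{-2})\,T .
\end{equation}
If $t=1$ or $W_0=0$, then $T^2$ is a scalar and $K=T$, so we are done.

Let $t=-1$ and $W_0\neq0$. Then $\g$ is ortho-symplectic and $K=T+2P$. A white root $\al$ is either $\al_i$ with $i<m$, or $\zt_m-\zt_k$ with central $\zt_k$. In the first case, $e$ and $f$ preserve each of $W_+,W_0,W_-$. So they commute with $T^2$ and $P$, and $[x,K]=0$ by (\ref{xT}). In the second case they act as
$$
e\colon W_-\to W_0\to W_+\to0,\qquad f\colon W_+\to W_0\to W_-\to0 .
$$
Thus $e$ anticommutes with $T^2$, and (\ref{xT}) gives $[x,T]=2eT$. On the other hand,
$$
[x,P]\,w=\left\{
\begin{array}{ll}
fw=-TeTw=-eTw, & w\in W_+,\\
-ew=-eTw, & w\in W_0,\\
0=-eTw, & w\in W_-,
\end{array}\right.
$$
where we used $T^{-1}=-T$ on $W_+$ and $T=1$ on $W_0$. Hence $[x,K]=2eT-2eT=0$.
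\end{proof}

\subsection{Proper spherical subalgebras}

We can now prove the main theorem of \cite{AMS2}.

\begin{thm}
\label{main}
Let $\g$ be a general linear or ortho-symplectic Lie superalgebra with an arbitrary polarization. Every graded Satake diagram $(\g,\l,\tau)$ admits a normalization of root vectors such that $\k(\vec c)$ is a proper spherical subalgebra of $\g$ for every vector $\vec c$ of non-zero mixture parameters with $c_{\tau(\al)}=c_\al$. Moreover, there is no white $\al$ for which $\k(\vec c)$ contains both $\g_\al$ and $\g_{-\al}$.
\end{thm}
\begin{proof}
In view of Corollary \ref{spherical}, it suffices to prove the last assertion.

For a non-exceptional diagram, take the normalization (\ref{norm}). Choose square roots $s_\al$ of $c_\al$ with $s_{\tau(\al)}=s_\al$. Choose $h\in\h$ annihilated by the black roots and such that $\exp\al(h)=s_\al$ for white $\al$. The automorphism $\exp(\mathrm{ad}\,h)$ is identical on $\h+\l$ and takes $x_\al$ to
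$$
s_\al e_\al+c_\al s_{\tau(\al)}^{-1}f_{\tilde\al}=s_\al(e_\al+f_{\tilde\al}).
$$
So it maps $\k(\vec c)$ onto $\k_1$. By Proposition \ref{invariant}, $\k(\vec c)$ does not contain $h_\al\in[\g_\al,\g_{-\al}]$ for any white $\al$.

For an exceptional diagram, take any normalization. Here $\g=\gl(k|k)$ with $k=1,2$, $\l=\mathfrak{sl}(k)\oplus\mathfrak{sl}(k)$, and there is one white root $\bt$. For a $k\times k$ matrix $X$, let $X^\sharp$ be $X$ if $k=1$ and the adjugate of $X$ if $k=2$. The map $\sharp$ is linear, reverses products, and equals $-1$ on traceless matrices. For a fixed $c\neq0$, consider the space of matrices
$$
\begin{pmatrix}A&X\\ cX^\sharp&B\end{pmatrix},\qquad \mathrm{tr}\,A=\mathrm{tr}\,B .
$$
Its odd part is $\l$-stable by the properties of $\sharp$. Its even part $\l+\C\,\mathrm{id}$ consists of all even matrices of zero supertrace, so it contains the brackets of odd elements. Thus this space is a subalgebra. It contains $\l$, the element $y_\bt\in\l$ and, for a suitable $c$, the element $x_\bt$. It does not contain $e_\bt$.
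\end{proof}

The invariant $K$ also identifies the subalgebra. Put $\h^\theta=\{h_\la:\theta\la=\la\}$.

\begin{corollary}
For a non-exceptional Satake diagram, the centralizer of $K$ in $\g$ is $\k_1+\h^\theta$. For ortho-symplectic $\g$ it equals $\k_1$.
\end{corollary}
\begin{proof}
The centralizer contains $\k_1+\h^\theta$ by Proposition \ref{invariant} and (\ref{cartan}). Conversely, let $z\in\g$ commute with $K$. By Corollary \ref{spherical}, modulo $\k_1$ we may assume that $z=h+z_+$, where $h\in\h$ and $z_+$ is a sum of root vectors of positive level. Write $K=UT$. The operator $U-1=(1-t)PT^{-1}$ is zero or raises the level, so $TzT^{-1}=U^{-1}zU$ has no components of negative level. All components of $Tz_+T^{-1}$ have negative level, whence $z_+=0$. Then $z\in\h^\theta$ by (\ref{cartan}). For ortho-symplectic $\g$ the set $\Pi$ spans $\h^*$, so $\h^\theta$ is spanned by the elements $h_{\al+\theta\al}\in\k_1$, $\al\in\Pi$.
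\end{proof}

\end{document}
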